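\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\ee{\mathbf e}
\newcommand\ii{\mathrm i}
\newcommand\bm{\mathbf m}
\newcommand\bs{\mathbf s}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cS{\mathcal S}
\newcommand\cV{\mathcal V}
\newcommand\cW{\mathcal W}
\newcommand\cX{\mathcal X}
\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}
\newcommand\fy{\mathfrak y}
\newcommand\fsp{\mathfrak{sp}}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}
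\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{Spectra of Compact Quotients of Oscillator Groups\\ and of Arbitrary Solvable Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fischer and Kath decomposed $L^2(L\backslash G)$ into irreducible representations for the lattices $L$ of the four-dimensional oscillator group $G$. We solve this problem for every lattice in every simply-connected solvable Lie group. Each multiplicity is a finite sum over fixed point sets of affine maps of tori. The result is particularly explicit for oscillator groups of any dimension and signature. In the Lorentzian case we prove that, from level seven on, every representation allowed by the centre of the lattice occurs, and that seven is optimal in each dimension. It follows that the wave operator has discrete spectrum exactly when all lightlike geodesics are closed.
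\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A cocompact discrete subgroup $L$ of a Lie group $G$ gives rise to a unitary representation of $G$ on $L^2(L\backslash G)$ by right translation. It is a Hilbert sum of irreducible representations with finite multiplicities, and the list of these multiplicities is the \emph{spectrum} of $L\backslash G$. In this paper $G$ is solvable, so that its cocompact discrete subgroups are precisely its lattices.

For nilpotent groups the spectrum was found by Moore, Howe and Richardson \cite{Mo,Ho71,Ri}. For solvable groups, Howe \cite{Ho77} reduced the problem to groups whose nilradical is a Heisenberg group, as the first part of a programme to be completed later. Four-dimensional examples were studied by Brezin \cite{Br} and Tolimieri \cite{To}. The work closest to ours is that of Fischer and Kath \cite{FK}. They determined the spectrum for all lattices of the four-dimensional oscillator group $\Osc_1$, by classifying the lattices and evaluating Gauss sums for each type. Kath and Kraus \cite{KK} extended part of this to spinors. The lattices of the four-dimensional split oscillator group were described by Galiay and Kath \cite{GK}. We know of no multiplicity formula for arbitrary lattices of that group, or of the oscillator groups of higher dimension.

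These groups are of geometric interest because they carry bi-invariant pseudo-Riemannian metrics. Their quotients are compact locally-symmetric spaces, and the spectrum of the quotient determines that of the wave operator. Both discrete and non-discrete wave spectra were found in \cite{FK}.

We will determine the spectrum with no restriction on the solvable group or on the lattice. Let us first describe the result for the groups $\Osc(A)=H\rtimes\RR$. Here $H$ is the Heisenberg group of a symplectic space $V$ of dimension $2n$, and $\RR$ acts by $e^{tA}$ for any non-nilpotent $A\in\fsp(V)$. The generic irreducible representations $\cF_{c,d}$ depend on two real numbers, where $c\neq0$ describes the action of the centre of $H$. A lattice $L$ is generated by a lattice in $H$ and one further element $\delta$, which projects to some $\lambda>0$ and acts on a torus $\Lambda\backslash V$ by an affine map. Unless it vanishes for a simple reason, the multiplicity of $\cF_{c,d}$ equals
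\[
\frac1p\sum_{k=0}^{p-1}\ \sum_{F}|c|^{\frac12\dim F}\,\nu(F)\,
\exp2\pi\ii\Big(kd\lambda+c\,\zeta_F-\tfrac18\sgn(c)\,\eta(k\lambda A)\Big).
\]
Here $p$ is an explicit period, $F$ runs through the components of the fixed point set of $\delta^k$, $\nu(F)$ is a volume, $\zeta_F$ is the rotation of a circle bundle over $F$, and $\eta$ is a sum of signatures. No classification of lattices is needed.

The formula comes from a Selberg trace formula on Heisenberg nilmanifolds, twisted by an affine map (Section~\ref{S4}). For linear maps with isolated fixed points, such formulas are known from the theory of quantum cat maps, see Keating \cite{Ke} and Zelditch \cite{Ze}. We have to allow arbitrary lattices, translation parts, non-semisimple maps and fixed point sets of any dimension, and we need the exact phase. In this generality the trace formula also settles the case to which Howe's reduction leads. This gives the multiplicities for all solvable groups (Section~\ref{S6}).

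A sum of oscillating terms does not show directly whether a multiplicity is positive. For the Lorentzian oscillator groups we answer this question above a sharp threshold. The centre of $L$ forces $c$ to be an integer multiple $m/h$ of a fixed number, and it forces $d$ to lie in an arithmetic progression. We prove that these conditions are sufficient if $|m|\ge7$, whatever the dimension and the lattice. In each dimension this can fail for $|m|=6$. As an application, we show that the wave operator has discrete spectrum if and only if all lightlike geodesics are closed, and that its spectrum is $\RR$ for almost every shift of a given lattice. The main results are collected in Theorems~\ref{general} and~\ref{main} in Section~\ref{S7}.

\medskip
\noindent\textbf{Notation}\\[1ex]
$\ee(x):=e^{2\pi\ii x}$;\\[.5ex]
$\sign$ \quad number of positive minus number of negative squares of a symmetric or Hermitian form;\\[.5ex]
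$\Gamma^x:=x^{-1}\Gamma x$;\\[.5ex]
$\bm(\sigma,\Gamma)$ \quad multiplicity in $L^2(\Gamma\backslash D)$ of an irreducible representation $\sigma$ of a group $D\supset\Gamma$;\\[.5ex]
$\varphi$, $\Phi_r$ \quad Euler's function and the $r$-th cyclotomic polynomial.

\section{Oscillator groups}

Let $(V,\omega)$ be a real symplectic space of dimension $2n$. We normalise its Lebesgue measure so that a symplectic basis spans a parallelepiped of volume one. The Heisenberg group is $H=V\times\RR$ with
\[
(v,z)(v',z')=\big(v+v',\,z+z'+\tfrac12\omega(v,v')\big),
\]
and $B\in\Sp(V)$ acts on it by $B(v,z)=(Bv,z)$. For a non-nilpotent $A\in\fsp(V)$ we define the \emph{oscillator group} $\Osc(A)=H\rtimes\RR$, where $t$ acts by $e^{tA}$. Its elements are written $(v,z,t)=(v,z)\cdot(t)$. Its nilradical is $H$.

The Lie algebra is $V\oplus\RR Z\oplus\RR T$ with $[u,v]=\omega(u,v)Z$ and $[T,v]=Av$. If $A$ is invertible, a bi-invariant metric is given by $\langle u,v\rangle=\omega(A^{-1}u,v)$ and $\langle Z,T\rangle=1$, all other products being zero.

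We call $A$ \emph{elliptic} if $V=\CC^n$, $\omega(u,v)=\operatorname{Im}(\bar u^\top v)$ and $A=\diag(\ii a_1,\dots,\ii a_n)$ with real $a_j$. We call it \emph{Lorentzian} if, moreover, all $a_j$ are positive. The group $\Osc_1$ corresponds to $n=a_1=1$. The split oscillator group corresponds to $A=\diag(1,-1)$ on $\RR^2$.

\section{Irreducible unitary representations}

\subsection{Representations of oscillator groups}\label{S31}

We will use the following form of Mackey's theorem \cite{Ma}. Let $Y$ be a closed normal subgroup of type~I in a second countable Lie group $D$. Let $\pi$ be an irreducible representation of $Y$ with stabiliser $D_\pi$. Then induction is an equivalence from the representations of $D_\pi$ that restrict to a multiple of $\pi$ to the representations of $D$ whose restriction to $Y$ is concentrated on the orbit of $\pi$. Different orbits give disjoint representations.

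For $\xi\in V^*$ put $R_\xi=\{t\mid\xi e^{tA}=\xi\}$, and let $\chi$ be a unitary character of $R_\xi$. We denote by $\cS_\xi^\chi$ the representation of $\Osc(A)$ induced from the character $\ee(\xi(v))\chi(t)$ of $H\rtimes R_\xi$. It acts on functions $\psi$ on $\RR$ satisfying $\psi(s+t)=\chi(t)\psi(s)$ for $t\in R_\xi$ by
\begin{equation}\label{Srep}
\big((v,z,t)\psi\big)(s)=\ee\big(\xi(e^{sA}v)\big)\,\psi(s+t).
\end{equation}
By Mackey's theorem these representations are irreducible, and they are classified by $\chi$ and the orbit $\xi e^{\RR A}$.

For $c\ne0$ let $(\pi_c,\cV_c)$ be the irreducible representation of $H$ with $\pi_c(0,z)=\ee(cz)$. We write $W(v)=\pi_c(v,0)$ and $W(\phi)=\int_V\phi(v)W(v)\,dv$. Let $\Mp(V)\to\Sp(V)$, $\tilde B\mapsto B$, be the metaplectic double cover. The metaplectic representation $\mu_c$ satisfies $\mu_c(\tilde B)W(v)\mu_c(\tilde B)^{-1}=W(Bv)$. It therefore extends $\pi_c$ to
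\[
J:=H\rtimes\Mp(V),
\]
and we denote this extension by $\pi_c$ as well. If $V=0$, then $\Mp(V)=\{\pm1\}$ and $\mu_c(\pm1)=\pm1$. We map $\Osc(A)$ to $J$ by $(v,z,t)\mapsto((v,z),\exp tA)$ and define
\[
\cF_{c,d}(v,z,t):=\ee(dt)\,\pi_c(v,z)\,\mu_c(\exp tA),\qquad d\in\RR.
\]
The representation called $\cF_{c,d}$ in \cite{FK} is our $\cF_{c,\,d+\sgn(c)/(4\pi)}$.

We use the Weyl calculus \cite{Fo}, normalised so that $W(v)$ has the symbol $y\mapsto\ee(c\,\omega(v,y))$. Then $X\in\fsp(V)$ acts in $\mu_c$ by the operator with symbol $-\pi\ii c\,\omega(y,Xy)$. Suppose that $A$ is invertible. In $\cF_{c,d}$, the part of the Casimir operator belonging to $V$ has the symbol $-4\pi^2c^2\omega(y,Ay)$, and $2ZT$ has the symbol $4\pi^2c^2\omega(y,Ay)-8\pi^2cd$. Hence the wave operator $\Box$, which is minus the Casimir operator, satisfies
\begin{equation}\label{Cas}
\Box=8\pi^2cd\ \text{ on }\cF_{c,d},\qquad \Box=4\pi^2\langle\xi,\xi\rangle\ \text{ on }\cS^\chi_\xi,
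\end{equation}
where the second equation follows from \eqref{Srep}.

\subsection{The character of the metaplectic representation}

The character of $\mu_c$ has been studied by many authors, see \cite{Ho73,Th}. Here we derive the form that we need. It allows $B$ to have the eigenvalue one and gives the phase along one-parameter subgroups.

For $B\in\Sp(V)$ put $K_B=\ker(1-B)$ and $n_B=\frac12\dim K_B$. The space $(1-B)V$ is the $\omega$-orthogonal space of $K_B$. Hence $\omega((1-B)x,y)$ is a non-degenerate bilinear form on $V/K_B$. Let $\nu_B'$ be its self-dual measure, for which a basis $(e_i)$ spans the volume $|\det\omega((1-B)e_i,e_j)|^{1/2}$. Define the measure $\nu_B$ on $K_B$ by $dv=d\nu_B\,d\nu'_B$; it is the density used in \cite{DG}. If $K_B=0$, it is the point mass $|\det(1-B)|^{-1/2}$. For a Schwartz function $\phi$ on $V$ we put
\[
I_B(\phi):=\int_{V/K_B}\phi\big((1-B)x\big)\,\ee\big(\tfrac c2\,\omega(Bx,x)\big)\,d\nu'_B(x).
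\]

\begin{Definition}
For $X\in\fsp(V)$ and $k\in\ZZ$, consider the Hermitian form $\beta_k(x,y)=\omega(\bar x,(X-2\pi\ii k)y)$ on $V\otimes_\RR\CC$. We set $\eta(X):=\sum_{k\in\ZZ}\sign\beta_k$.
\end{Definition}

This is an index of Maslov type. The sum is finite because $\beta(x,y):=\ii\,\omega(\bar x,y)$ is non-degenerate of signature zero. For elliptic $A$ all the forms are diagonal, and one finds
\begin{equation}\label{etaell}
\eta(tA)=2\sum_{j=1}^n\Big(\Big\lfloor\frac{ta_j}{2\pi}\Big\rfloor+\Big\lceil\frac{ta_j}{2\pi}\Big\rceil\Big).
\end{equation}

Let $\pm\alpha_1,\dots,\pm\alpha_n$ be the eigenvalues of $X$ and put $C(X)=\prod_j\cosh(\alpha_j/2)$. Then $C(X)^2=\det\frac12(1+e^X)$. If $C(X)\neq0$, H\"ormander's Mehler formula \cite[Theorem~4.2]{Hor} states that $\mu_c(\exp X)$ has the symbol
\begin{equation}\label{Mehler}
C(X)^{-1}\,\ee\big(-c\,Q_X(y)\big),\qquad Q_X(y):=\omega\big(y,\tanh(X/2)y\big).
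\end{equation}

\begin{Lemma}\label{index}
If $C(X)\ne0$, then $\sgn C(X)\cdot\ee(\frac18\sign Q_X)=\ee(\frac18\eta(X))$.
\end{Lemma}

\begin{proof}
Write $X=\ii S$ on $V\otimes\CC$. Then $S$ is self-adjoint for $\beta$, we have $\beta_k=\beta(\cdot,(S-2\pi k)\,\cdot)$, and the Hermitian extension of $Q_X$ is $\beta(\cdot,\tan(S/2)\,\cdot)$. Let $V_s$ be the generalised eigenspaces of $S$. For all these forms, $V_s\perp V_{s'}$ unless $s'=\bar s$. So non-real $s$ do not contribute to the signatures.

For real $s$ let $\sigma_s$ be the signature of $\beta$ on $V_s$. Complex conjugation gives $\sigma_{-s}=-\sigma_s$. Let $j(s)$ be the integer nearest to $s/2\pi$, which is unique since $C(X)\ne0$. If a real-analytic function $f$ is positive at $s$, then on $V_s$ the map $f(S)$ is the square of an invertible real polynomial in $S$. Inserting such a factor does not change a signature. Hence $V_s$ contributes equally to $\sign Q_X$ and to $\sign\beta_{j(s)}$, and it contributes $\sigma_s\sgn(j(s)-k)$ to $\sign\beta_k$ for $k\neq j(s)$. Summing over a large symmetric range of $k$ gives
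\[
\eta(X)-\sign Q_X=\sum_s2j(s)\sigma_s=4\sum_{s>0}j(s)\sigma_s .
\]
On the other hand, $C(X)$ is a positive multiple of $\prod_{s>0}\cos(s/2)^{\dim V_s}$. The claim follows since $\sgn\cos(s/2)=(-1)^{j(s)}$ and $\dim V_s\equiv\sigma_s$ mod $2$.
\end{proof}

\begin{Proposition}\label{char}
There is a function $\varepsilon$ from $\Mp(V)$ to the eighth roots of unity such that
\begin{equation}\label{Echar}
\tr\big(\mu_c(\tilde B)^{-1}W(\phi)\big)=\varepsilon(\tilde B)^{-\sgn c}\,|c|^{-n_B}\,I_B(\phi)
\end{equation}
for all $c\ne0$ and all Schwartz functions $\phi$. It is determined by the following rules.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] It takes opposite values on the two preimages of $B$, and it is multiplicative with respect to orthogonal direct sums.
\item[$(ii)$] $\varepsilon(\exp X)=\ee(-\frac18\eta(X))$ for all $X\in\fsp(V)$.
\item[$(iii)$] $\varepsilon(\exp X'\exp X)=\varepsilon(\exp X)$ if $e^X=-1$ and all eigenvalues of $X'$ are real.
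\end{enumerate}
\end{Proposition}

\begin{proof}
Equation \eqref{Echar} is compatible with $(i)$. Given $B$, let $V_-$ be the sum of its generalised eigenspaces for negative eigenvalues, and let $V_+$ be the orthogonal complement. The principal logarithms of $B|_{V_+}$ and $-B|_{V_-}$ lie in the symplectic Lie algebras, and the second one has real eigenvalues. So it suffices to prove \eqref{Echar} in the situations $(ii)$ and $(iii)$.

Let $\tilde B=\exp X$ and assume first that $C(X)\neq0$. The symbol of $W(\phi)$ is $\check\phi(y)=\int\phi(v)\ee(c\,\omega(v,y))\,dv$. The trace of a product is $|c|^n$ times the integral of the product of the symbols. By \eqref{Mehler}, the left hand side of \eqref{Echar} is therefore
\[
|c|^nC(X)^{-1}\int_V\check\phi(y)\,\ee\big(c\,Q_X(y)\big)\,dy .
\]
Since $\tanh(X/2)=(B-1)(B+1)^{-1}$, the radical of $Q_X$ is $K_B$. Fourier inversion gives
\[
\int_{K_B}\check\phi(y+u)\,d\nu_B(u)=|c|^{-2n_B}\int_{V/K_B}\phi\big((1-B)x\big)\,\ee\big(c\,\omega((1-B)x,y)\big)\,d\nu_B'(x).
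\]
We complete the square:
\[
\omega((1-B)x,y)+Q_X(y)=Q_X\big(y+\tfrac12(1+B)x\big)+\tfrac12\omega(Bx,x).
\]
With respect to $\nu_B'$, the determinant of $2Q_X$ has modulus $|\det 2(1+B)^{-1}|=C(X)^{-2}$. So the remaining Fresnel integral over $y\in V/K_B$ equals $|c|^{n_B-n}|C(X)|\,\ee(\frac18\sgn c\cdot\sign Q_X)$. Now \eqref{Echar} follows from Lemma~\ref{index}.

For general $X$ we split off the generalised eigenspace of $e^X$ for the eigenvalue $-1$. On this space we replace $X$ by $tX$ with $t\ne1$ close to $1$. Then $C(tX)\neq0$. Moreover $1-e^{tX}$ is invertible, also for $t=1$, so all $\beta_k$ are non-degenerate and $\eta(tX)=\eta(X)$. Both sides of \eqref{Echar} are thus continuous at $t=1$. This proves $(ii)$.

In the situation $(iii)$, $\mu_c(\exp X)$ is a scalar multiple of the parity operator $\mathsf P$. For an operator $O$ with Schwartz symbol $a$ we have $\tr(\mathsf PO)=2^{-n}a(0)$. By \eqref{Mehler}, the symbol of $\mu_c(\exp X')^{-1}W(v)$ at $0$ is $C(X')^{-1}\ee(c\,Q_{X'}(v/2))$. Here $B=-e^{X'}$, so that $2^nC(X')=|\det(1-B)|^{1/2}$ and $Q_{X'}(\frac12(1-B)x)=\frac12\omega(Bx,x)$. Hence $\tr(\mathsf P\mu_c(\exp X')^{-1}W(\phi))=I_B(\phi)$. The case $X'=0$ identifies the scalar as $\varepsilon(\exp X)^{\sgn c}$, and $(iii)$ follows.
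\end{proof}

\section{A trace formula for lattices in the Heisenberg group}\label{S4}

Let $L_0$ be a lattice in $H$. It meets the centre in $h\ZZ$ for some $h>0$, and it projects to a lattice $\Lambda\subset V$ with $\omega(\Lambda,\Lambda)\subset h\ZZ$. Fix $0\ne c\in h^{-1}\ZZ$. Let $L^2_c\subset L^2(L_0\backslash H)$ be the subspace on which the centre acts by $\ee(cz)$. Let $M_c$ be the space of $L_0$-invariant continuous linear forms on the smooth vectors of $\pi_c$. It is classical that $M_c$ is finite-dimensional and that
\[
L^2_c=M_c\otimes\cV_c,\qquad(\theta\otimes\psi)(x)=\theta(\pi_c(x)\psi),
\]
see \cite{Mu}. This also defines a scalar product on $M_c$.

An element $g=(y,\tilde B)\in J$ acts on $H$ by $g\cdot x=yB(x)$, and hence affinely on $V$. Suppose that $g$ normalises $L_0$. Then it acts on $L_0\backslash H$, and we define
\[
U_c(g)\colon M_c\to M_c,\qquad\theta\mapsto\theta\circ\pi_c(g).
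\]
The pull-back of functions is $g^*=U_c(g)\otimes\mu_c(\tilde B)^{-1}$ on $L^2_c$. In particular, $U_c(g)$ is unitary.

The fixed point set of $g$ on the torus $\Lambda\backslash V$ is a finite, possibly empty, union of cosets $F$ of the subtorus $(\Lambda\cap K_B)\backslash K_B$. Over $F$, the map $g$ rotates the fibres of the circle bundle $L_0\backslash H\to\Lambda\backslash V$ by a constant $\zeta_F\in\RR/h\ZZ$. Explicitly, if $x\in V$ lies over $F$ and $\gamma=((w,z),\tilde B)\in L_0g$ fixes $x$, then
\[
\zeta_F=z+\tfrac12\omega(w,x).
\]
This is constant along $x+K_B$ since $w=(1-B)x$. We put
\begin{equation}\label{Sigma}
\Sigma_c(g):=\sum_F\nu_B(F)\,\ee(c\,\zeta_F).
\end{equation}

\begin{Proposition}\label{trace}
If $g=(y,\tilde B)$ normalises $L_0$, then
\[
\tr U_c(g)=\varepsilon(\tilde B)^{\sgn c}\,|c|^{n_B}\,\Sigma_c(g).
\]
In particular, $\dim M_c=|c|^n\vol(\Lambda\backslash V)$.
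\end{Proposition}

\begin{proof}
Take $\phi\in C_c^\infty(V)$ and put $\tilde\phi(v,z)=\phi(v)\ee(-cz)$. The operator $g^*\circ(1\otimes W(\phi))$ maps $f\in L^2_c$ to $x\mapsto\int_{H/Z(H)}\tilde\phi((g\cdot x)^{-1}x')f(x')\,dx'$. It has a smooth kernel on a line bundle over $\Lambda\backslash V$. Integration over the diagonal gives
\begin{equation}\label{Selberg}
\tr U_c(g)\cdot\tr\big(\mu_c(\tilde B)^{-1}W(\phi)\big)=\int_{\Lambda\backslash V}\ \sum_{\gamma\in L_0g/h\ZZ}\tilde\phi\big((\gamma\cdot x)^{-1}x\big)\,dx .
\end{equation}
For $\gamma=((w,z),\tilde B)$, the element $(\gamma\cdot x)^{-1}x$ projects to $(1-B)x-w$. The vectors $w$ run through a coset of $\Lambda$. Its image in $V/(1-B)V$ is discrete because $B\Lambda=\Lambda$. Hence, if $\phi$ is supported close enough to $0$, only those $\gamma$ contribute that have a fixed point in $V$.

These $\gamma$ correspond bijectively to the components of the preimage in $V$ of the fixed point set of $g$. Conjugation by $L_0$ corresponds to translation by $\Lambda$. Thus the conjugacy classes correspond to the components $F$, and each stabiliser in $\Lambda$ equals $\Lambda\cap K_B$. Let $\gamma$ belong to $F$, and let $x_0\in H$ lie over a fixed point of $\gamma$. For $x=x_0\,(u,0)$ we have $\gamma\cdot x=x_0\,(Bu,\zeta_F)$, and therefore
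\[
\tilde\phi\big((\gamma\cdot x)^{-1}x\big)=\ee(c\,\zeta_F)\,\phi\big((1-B)u\big)\,\ee\big(\tfrac c2\omega(Bu,u)\big).
\]
The class of $\gamma$ contributes the integral of this function over $(\Lambda\cap K_B)\backslash V$, which is $\nu_B(F)\ee(c\,\zeta_F)I_B(\phi)$. So the right hand side of \eqref{Selberg} equals $\Sigma_c(g)I_B(\phi)$. We choose $\phi$ with $I_B(\phi)\ne0$ and apply \eqref{Echar}.
\end{proof}

We also need the finite Stone--von Neumann theorem \cite{Mu}. Let $\cK$ be a finite abelian group with a multiplier whose commutator pairing is non-degenerate. Then $\cK$ has exactly one irreducible projective representation with this multiplier. Its dimension is $|\cK|^{1/2}$, and its operators form a basis of the endomorphism algebra.

Put $\Lambda^c=\{w\in V\mid c\,\omega(w,\Lambda)\subset\ZZ\}$. The group $\cK=\Lambda^c/\Lambda$ has order $|c|^{2n}\vol(\Lambda\backslash V)^2=(\dim M_c)^2$. For $w\in\Lambda^c$, the operator $W(w)$ commutes with $\pi_c(L_0)$, so $\varrho(w)\theta:=\theta\circ W(w)$ acts on $M_c$. This is a projective representation of $\cK$ with non-degenerate commutator pairing. It is irreducible because of its dimension.

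\begin{Definition}
An element $g$ of the normaliser of $L_0$ in $J$ is \emph{$c$-trivial} if its commutator with $(w,0)$ lies in $L_0\cdot(0,c^{-1}\ZZ)$ for every $w\in\Lambda^c$.
\end{Definition}

\begin{Lemma}\label{trivial}
The operator $U_c(g)$ is a scalar if and only if $g$ is $c$-trivial. The $c$-trivial elements form a subgroup of finite index in the normaliser of $L_0$.
\end{Lemma}

\begin{proof}
The operator is a scalar if and only if it commutes with all $\varrho(w)$. The kernel of the action of $\Lambda^c\times\RR\subset H$ on $M_c$ is $L_0\cdot(0,c^{-1}\ZZ)$. This gives the first claim. Conjugation by $U_c(g)$ permutes the finitely many scalar multiples of the $\varrho(w)$ whose $|\cK|$-th power is the identity. This gives the second.
\end{proof}

\section{Spectra of quotients of oscillator groups}\label{S5}

Let $L$ be a lattice in $\Osc(A)$. Then $L_0:=L\cap H$ is a lattice in the nilradical $H$ \cite[Corollary~3.5]{Ra}, and $L$ is generated by $L_0$ and an element $\delta=(v_0,z_0,\lambda)$ with $\lambda>0$. We use the notation of Section~\ref{S4} and put $B=e^{\lambda A}$ and $U_c=U_c(\delta)$. As in \cite{FK}, we write $L^2(L\backslash\Osc(A))=\cH_0\oplus\cH_1$, where $\cH_0$ consists of the functions that are independent of $z$.

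\subsection{The subrepresentations $\cH_0$ and $\cH_1$}

Let $\Lambda^*\subset V^*$ be the dual lattice of $\Lambda$.

\begin{Proposition}\label{H0}
We have $\cH_0\cong\bigoplus_\xi\bigoplus_\chi\cS_\xi^\chi$. Here $\xi$ runs through representatives of the $B$-orbits in $\Lambda^*$, and $\chi$ runs through the characters of $R_\xi$ that satisfy
\begin{equation}\label{chi}
\ee(\xi(v))\,\chi(t)=1\quad\text{for all }(v,z,t)\in L\text{ with }t\in R_\xi .
\end{equation}
\end{Proposition}

\begin{proof}
Expand $f\in\cH_0$ as $\sum_{\xi\in\Lambda^*}f_\xi(t)\ee(\xi(v))$. Right translation acts on $f_\xi$ by \eqref{Srep}. Invariance under $\delta$ means that $f_{\xi B}(t)=\ee(\xi(v_0))f_\xi(t+\lambda)$. So each $B$-orbit gives a subrepresentation whose elements are determined by $f_\xi$.

If the orbit is infinite, then $f_\xi\in L^2(\RR)$ is arbitrary. Moreover $R_\xi=0$, since otherwise $\xi e^{\RR A}$ would be compact. If the orbit has length $k$, then $R_\xi\cap\lambda\ZZ=k\lambda\ZZ$. Writing $\delta^k=(v,z,k\lambda)$, the only condition is $f_\xi(t+k\lambda)=\ee(-\xi(v))f_\xi(t)$. Decomposing under the translations by $R_\xi$ gives one copy of $\cS_\xi^\chi$ for each $\chi$ with $\chi(k\lambda)=\ee(-\xi(v))$. This is condition \eqref{chi}.
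\end{proof}

\begin{Proposition}\label{H1}
The space $\cH_1$ is a sum of representations $\cF_{c,d}$ with $0\neq c\in h^{-1}\ZZ$. For such $c$, the multiplicity of $\cF_{c,d}$ is $\dim\ker(\ee(d\lambda)U_c-1)$.
\end{Proposition}

\begin{proof}
We decompose $\cH_1$ under the centre of $H$. The part belonging to $c$ is spanned by the functions
\[
x\cdot(t)\longmapsto\theta(t)\big(\pi_c(x)\mu_c(\exp tA)\psi\big),\qquad x\in H,
\]
where $\psi$ is a smooth vector and $\theta\colon\RR\to M_c$ satisfies $U_c\,\theta(t+\lambda)=\theta(t)$. The last condition expresses invariance under $\delta$. The space of these $\theta$ has an orthogonal basis of functions $\ee(dt)\theta_0$ with $U_c\theta_0=\ee(-d\lambda)\theta_0$. Each of them gives one copy of $\cF_{c,d}$.
\end{proof}

\subsection{Which representations occur}\label{S52}

Now let $A$ be elliptic. Then $B$ is unitary and preserves $\Lambda$, so it has finite order $q$. We have $\delta^q=(w,z,q\lambda)$ with $w=\sum_{i<q}B^iv_0$. Hence $Bw=w$, and taking commutators with $L_0$ shows that $\omega(w,\Lambda)\subset h\ZZ$. Thus $w$ has finite order modulo $\Lambda$. Consequently, $\delta$ acts on $\Lambda\backslash V$ with finite order $p$, and $p/q$ is the order of $w$ modulo $\Lambda$.

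The coset $L_0\delta^p$ contains a central element $(0,h\bs,p\lambda)$. We call $\bs$ the \emph{shift} of $L$; it is unique modulo $\ZZ$. Put $\kappa=p\lambda\sum_ja_j/(4\pi)\in\frac12\ZZ$. By Proposition~\ref{char} and \eqref{etaell}, $\mu_c(\exp p\lambda A)$ is the scalar $\ee(\kappa)$. So $\cF_{c,d}$ is trivial on the central elements $(0,h,0)$ and $(0,h\bs,p\lambda)$ of $L$ if and only if
\begin{equation}\label{adm}
c=\frac mh,\qquad d=\frac{j+\kappa-m\bs}{p\lambda},\qquad m,j\in\ZZ,\ m\neq0 .
\end{equation}
We then call $\cF_{c,d}$ \emph{admissible of level $m$}. Only admissible representations can occur in $\cH_1$.

\begin{Proposition}\label{seven}
Every admissible representation of level $m$ with $|m|\ge7$ occurs in $\cH_1$.
\end{Proposition}

\begin{proof}
Complex conjugation exchanges $\cF_{c,d}$ and $\cF_{-c,-d}$, so let $m>0$. The operator $U_c^p$ is a scalar. By Proposition~\ref{H1}, we have to show that $U_c$ has $p$ distinct eigenvalues.

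\emph{Reduction to $m=7$.} Let $\psi_0\in\cV_c$ be the ground state. It spans the joint kernel of the annihilation operators, which come from a subspace of $V\otimes\CC$ that is independent of $c>0$. Thus $\cW_m:=M_c\otimes\psi_0$ is the space of smooth functions in $L^2_c$ killed by the corresponding left-invariant vector fields. By the Leibniz rule, $\cW_1\cdot\cW_m\subset\cW_{m+1}$. These theta functions are real-analytic, so multiplication by a non-zero eigenfunction of $\delta^*$ in $\cW_1$ is injective. Hence the number of distinct eigenvalues of $\delta^*$ on $\cW_m$ does not decrease with $m$. Since $\psi_0$ is an eigenvector of $\mu_c(\exp\lambda A)$, the map $\delta^*|_{\cW_m}$ is a scalar multiple of $U_c$. So we may assume that $c=7/h$.

\emph{Removing the translation.} The operator $U_c^q$ is a multiple of $\varrho(w)$, and $w$ has order $p/q$ in $\cK$. Conjugation by the $\varrho(u)$ multiplies $\varrho(w)$ by arbitrary $(p/q)$-th roots of unity. So $\varrho(w)$ has $p/q$ eigenspaces, all of the same dimension. It suffices to show that $U_c$ has $q$ distinct eigenvalues on each of them. Put $\Lambda'=\Lambda+\ZZ w$, which is $B$-invariant. Such an eigenspace $M'$ is a projective representation of $\cK'=(\Lambda')^c/\Lambda'$ of dimension $|\cK'|^{1/2}$, and is therefore irreducible. Since $\omega(\Lambda',\Lambda')\subset h\ZZ$, the group $\cK'$ contains $\frac17\Lambda'/\Lambda'$.

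\emph{A tensor decomposition.} Write $q=7^bq'$ with $7\nmid q'$. Then $V$ is the $\omega$-orthogonal sum of the non-zero spaces among $V_r=\ker\Phi_r(B^{7^b})$, $r\mid q'$. The projections are polynomials in $B$ with coefficients in $\frac1{q'}\ZZ$. So the Sylow $7$-subgroup of $\cK'$ is an orthogonal sum of $B$-invariant groups $\cK_r$, represented by vectors in $V_r$. The group $\cK_r$ contains a copy of $\Lambda_r/7\Lambda_r$, where $\Lambda_r=\Lambda'\cap V_r$. Accordingly
\[
M'=M'_*\otimes\bigotimes_rM'_r,\qquad U_c|_{M'}=U'_*\otimes\bigotimes_rU'_r ,
\]
where $M'_*$ belongs to the part of $\cK'$ of order prime to $7$. The second equation holds because conjugation by $U_c$ preserves each algebra $\End M'_r$, which is spanned by $\varrho(\cK_r)$.

Let $q_r$ be the order of $B$ on $V_r$. It is $r$ times a power of $7$. We disregard the index $r=1$ if $q_1<7^b$. The remaining $q_r$ still have least common multiple $q$. For each of them, $(U'_r)^{q_r}$ is a scalar. Indeed, if $r>1$, then $\sum_{i<q_r}B^iv_0$ has no component in $V_r$, so $\delta^{q_r}$ commutes with $(u,0)$ for all $u\in V_r$. If $r=1$ and $q_1=7^b$, then conjugation by $U_c^{q_1}$ multiplies the $\varrho(u)$, $u\in\cK_1$, by a character of the $7$-group $\cK_1$. The $q'$-th power of this character is trivial because $U_c^q$ is a scalar on $M'$. So the character is trivial.

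It now suffices to show that each of these $U'_r$ has $q_r$ distinct eigenvalues. For then the spectrum of $U_c|_{M'}$ is invariant under multiplication by all $q_r$-th, and hence by all $q$-th, roots of unity. By orthogonality of characters, it is enough to prove that
\begin{equation}\label{moment}
\sum_{k=1}^{q_r-1}\frac{|\tr (U'_r)^k|}{\dim M'_r}<1 .
\end{equation}

\emph{The estimate.} Following Howe \cite{Ho73}, we note that $|\tr(U'_r)^k|^2$ is the trace of conjugation by $(U'_r)^k$ on $\End M'_r$. In the basis $\varrho(\cK_r)$ this map is monomial with entries of modulus one. So the trace is at most the number of fixed points of $B^k$ in $\cK_r$. The $k$-th term in \eqref{moment} is therefore at most $|(B^k-1)\cK_r|^{-1/2}\le7^{-\rho_k/2}$, where $\rho_k$ is the rank of $B^k-1$ on $\Lambda_r/7\Lambda_r$.

Let $\dim V_r=2n_r$. If $r\nmid k$, then $\rho_k=2n_r$, because the roots of $\Phi_r$ in characteristic $7$ have order $r$. If $r\mid k$, then $B^k$ has order $7^i$ on $V_r$ for some $i\ge1$, and each $i$ arises for at most $\varphi(7^i)$ values of $k$. In this case $\Lambda_r\cap\ker\Phi_{7^i}(B^k)$ is a primitive sublattice of rank $l\,\varphi(7^i)$ with $l\ge1$. On it, $B^k-1$ has determinant $\pm7^l$. Hence $\rho_k\ge\varphi(7^i)-1$. The sum in \eqref{moment} is thus at most
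\[
(q_r-1)\,7^{-n_r}+\sum_{i\ge1}\varphi(7^i)\,7^{(1-\varphi(7^i))/2}.
\]
The series equals $6\cdot7^{-5/2}+42\cdot7^{-41/2}+\dots<\frac1{20}$. Since $B|_{V_r}$ is rational and has an eigenvalue of order $q_r$, we have $\varphi(q_r)\le2n_r$. For $n_r=1$ this gives $q_r\le6$, so the first term is at most $\frac57$. For $n_r\ge2$ we use $q_r\le2\varphi(q_r)^2$ and get the bound $8n_r^27^{-n_r}\le\frac{32}{49}<\frac57$. As $\frac57+\frac1{20}<1$, this proves \eqref{moment}.
\end{proof}

\begin{Example}\label{six}
The lattice $L^6_1(\pi/3)\subset\Osc_1$ of \cite{FK} has $h=1$ and $p=6$. By \cite[Theorem~9.1]{FK}, the multiplicity denoted there by $\bm(6,5)$ is zero. So $U_6$ has fewer than six distinct eigenvalues. For $n>1$ take $A=\diag(\ii,6\ii,\dots,6\ii)$, and add as generators the elements $(v,0,0)$ with $v$ in the standard real basis of $\CC^{n-1}$. This changes neither $h$ nor $p$, and it replaces $U_c$ by its tensor product with a scalar operator. Hence, for every $n$, some Lorentzian quotient misses an admissible representation of level six.
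\end{Example}

\subsection{The spectrum of the wave operator}

The spectrum of $\Box$ on $L\backslash\Osc(A)$ is the closure of the set of the numbers \eqref{Cas} for the representations that occur. We call it discrete if it has no accumulation point in $\RR$. For $u\in\RR$ let $F_u$ be the automorphism $(v,z,t)\mapsto(v,z+ut,t)$.

\begin{Proposition}\label{wave}
Let $A$ be Lorentzian and let $L\subset\Osc(A)$ be a lattice. The following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$(i)$] the spectrum of $\Box$ is discrete;
\item[$(ii)$] the shift $\bs$ is rational;
\item[$(iii)$] all lightlike geodesics of $L\backslash\Osc(A)$ are closed.
\end{enumerate}
For almost every $u\in\RR$, the spectrum of $\Box$ on $F_u(L)\backslash\Osc(A)$ is $\RR$.
\end{Proposition}

\begin{proof}
The eigenvalues on $\cH_0$ are values of a positive definite form on $\Lambda^*$, so they do not accumulate. By \eqref{Cas} and \eqref{adm}, the eigenvalues on $\cH_1$ are of the form
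\[
\frac{8\pi^2}{hp\lambda}\,x_{m,j},\qquad x_{m,j}:=m(j+\kappa-m\bs).
\]
By Proposition~\ref{seven}, all these numbers with $m\ge7$ are eigenvalues. If $\bs$ is rational, the $x_{m,j}$ have a common denominator. If $\bs$ is irrational, there are arbitrarily large $m$ with $|j+\kappa-m\bs|<3/m$ for some $j$ \cite[Theorem~440]{HW}. The corresponding $x_{m,j}$ are pairwise distinct and lie in $[-3,3]$. So $(i)$ and $(ii)$ are equivalent.

Montenegro and Ovando \cite{MO} showed that $(iii)$ holds if and only if $L$ contains an element $(0,0,k\lambda)$ with $k\ne0$. Comparing its $p$-th power with the $k$-th power of $(0,h\bs,p\lambda)$ gives $k\bs\in\ZZ$. Conversely, $k\bs\in\ZZ$ implies $(0,0,kp\lambda)\in L$. So $(ii)$ and $(iii)$ are equivalent.

The map $F_u$ replaces $\bs$ by $\bs+up\lambda/h$ and preserves $h$, $p$, $\lambda$ and $\kappa$. Let $I\subset[-C,C]$ be a non-empty open interval. Let $E_I$ be the set of all $\bs\in\RR$ such that $x_{m,j}\in I$ for some $m\ge7$ and some $j$. It contains the intervals $(j+\kappa)/m-I/m^2$, of length $|I|/m^2$. By the approximation theorem just used, every irrational number has such an interval in its $(C+3)/m^2$-neighbourhood for arbitrarily large $m$. Hence no irrational number is a point of density of $\RR\setminus E_I$, and this set has measure zero. Letting $I$ run through the intervals with rational end points proves the last claim.
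\end{proof}

\section{Spectra of quotients of arbitrary solvable groups}\label{S6}

Let $G$ be a simply-connected solvable Lie group with nilradical $N=\exp\fn$, and let $L\subset G$ be a lattice. Then $L\cap N$ is a lattice in $N$, and $LN/N$ is a lattice in the vector group $G/N$ \cite{Ra}. The parametrisation of representations in Section~\ref{S61} follows Duflo \cite{Du}. The idea of the reduction in Section~\ref{S62} is Howe's \cite{Ho77}; we prove the version that we need.

\subsection{The representations}\label{S61}

Fix $0\ne\ell\in\fn^*$, with stabilisers $G_\ell$ and $N_\ell$. We define subalgebras $\fn=\fp_0\supset\fp_1\supset\cdots$ as follows. Let $\fq_j$ be the largest ideal of $\fp_j$ on which $\ell$ vanishes. The centre of $\fp_j/\fq_j$ is a line on which $\ell\neq0$. If $\fp_j/\fq_j$ is at most two-step nilpotent, we stop and put $\fp=\fp_j$ and $\fq=\fq_j$. Otherwise let $\fy_j/\fq_j$ be the last but one non-zero term of the lower central series of $\fp_j/\fq_j$. It is abelian and not central. Let $\fp_{j+1}/\fq_j$ be its centraliser. Equivalently, $\fp_{j+1}$ is the stabiliser of $\ell|_{\fy_j}$ in $\fp_j$.

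We denote the corresponding connected groups by $P_j$, $Q_j$, $Y_j$, $P$, $Q$ and put
\[
D_j=G_\ell P_j,\qquad D=G_\ell P .
\]
The group $D_0$ is the stabiliser of the Kirillov representation of $N$ attached to $\ell$. The groups $Q_j$, $Y_j$ and $P_{j+1}$ are normal in $D_j$, and $D_{j+1}$ is the stabiliser in $D_j$ of the character $\ee(\ell\circ\log)$ of $Y_j$. In particular, all $D_j$ are closed. By induction, $\fq_j\subset\fq_{j+1}$, and $N_\ell$ and all $Y_j$ lie in $P$ and are central modulo $Q$.

The quotient $P/Q$ is the Heisenberg group $H$ of the space $V=(\fp\cap\ker\ell)/\fq$ with $\omega=\ell([\cdot,\cdot])$, where $V=0$ is allowed. The central coordinate is $z=\ell\circ\log$. The group $G_\ell$ acts on $H$ through $\Sp(V)$, and $N_\ell=G_\ell\cap P$ acts trivially. Let $E\to G_\ell$, $\tilde s\mapsto s$, be the pull-back of $\Mp(V)\to\Sp(V)$. We regard $\mu_1$ and $\varepsilon$ as functions on $E$. The subgroup $E_1=N_\ell\times\{\pm1\}$ of $E$ has the $E$-invariant character $\chi_1(y,\pm1)=\pm\ee(\ell(\log y))$.

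The irreducible representations of $D$ that restrict on $P$ to a multiple of $\pi_1$ are
\[
\sigma_\tau(ys)=\tau(\tilde s)\otimes\pi_1(y)\mu_1(\tilde s),\qquad y\in P,\ s\in G_\ell,
\]
where $\tau$ is an irreducible unitary representation of $E$ in which $E_1$ acts by $\chi_1$. We put
\[
\Pi_{\ell,\tau}:=\Ind_D^G\sigma_\tau .
\]
Apply Mackey's theorem successively to $N,Y_0,Y_1,\dots$. It shows that the $\Pi_{\ell,\tau}$ are precisely the irreducible representations of $G$ that lie over the orbit of the Kirillov representation of $\ell$.

The group $R:=E/E_1=D/P$ is a closed subgroup of $G/N$. It carries the alternating bicharacter $b(\tilde sE_1,\tilde tE_1)=\chi_1(\tilde s\tilde t\tilde s^{-1}\tilde t^{-1})$. We write $\perp$ for orthogonality with respect to $b$. Let $R_0=R^\perp$, and let $E_0\subset E$ be its preimage. By Schur's lemma, $E_0$ acts in $\tau$ by a character $\chi_\tau$.

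\subsection{Reduction to the Heisenberg group}\label{S62}

\begin{Lemma}\label{red}
Let $\Gamma$ be a cocompact discrete subgroup of a second countable Lie group $D'$. Let $Y$ be a closed normal simply-connected nilpotent subgroup such that $\Gamma\cap Y$ is a lattice in $Y$. Let $\pi$ be an irreducible representation of $Y$, and let $\sigma$ be an irreducible representation of $D'_\pi$ that restricts to a multiple of $\pi$.

Then only finitely many double cosets $\Gamma xD'_\pi$ satisfy $\bm(\pi,\Gamma^x\cap Y)>0$. For these, $\Gamma^x\cap D'_\pi$ is cocompact in $D'_\pi$, and summation over them gives
\[
\bm\big(\Ind_{D'_\pi}^{D'}\sigma,\Gamma\big)=\sum_x\bm(\sigma,\Gamma^x\cap D'_\pi).
\]
Every irreducible subrepresentation of $L^2(\Gamma\backslash D')$ arises from some pair $(\pi,\sigma)$.
\end{Lemma}

\begin{proof}
Let $\cX$ be the set of irreducible representations that occur in $L^2((\Gamma\cap Y)\backslash Y)$. The condition on $x$ means that $x\pi\in\cX$. Write $D'=\Gamma C$ with $C$ compact. A non-negative $f\in C_c(Y)$ with integral one, supported close enough to the identity, satisfies $\|(x\pi)(f)\|\ge\frac12$ for all $x\in C$. Since $f$ acts on $L^2((\Gamma\cap Y)\backslash Y)$ by a compact operator, $C\pi\cap\cX$ is finite. This proves the first claim.

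For the second we may assume that $x=1$. If $\gamma k\in D'_\pi$ with $\gamma\in\Gamma$ and $k\in C$, then $\gamma^{-1}\pi\in C\pi\cap\cX$. So $\gamma$ lies in one of finitely many cosets $(\Gamma\cap D'_\pi)\gamma_i$, and cocompactness follows.

The representation $L^2(\Gamma\backslash D')$ is induced from the representation $L^2((\Gamma\cap Y)\backslash Y)$ of the closed subgroup $\Gamma Y$. The group $\Gamma$ permutes the $Y$-isotypic components of the latter. By induction in stages, $L^2(\Gamma\backslash D')$ is thus the sum, over $\pi'\in\Gamma\backslash\cX$, of the representations induced from the $\pi'$-isotypic part of $L^2((\Gamma\cap D'_{\pi'})\backslash D'_{\pi'})$. Mackey's theorem gives the remaining claims.
\end{proof}

\begin{Definition}\label{integral}
A double coset $LxD$ is \emph{integral} if $L^x$ meets every $P_j$ and every $Q_j$ in a lattice, and if the image of $L^x\cap P$ in $H$ meets the centre of $H$ in a subgroup of $\ZZ$.
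\end{Definition}

\begin{Proposition}\label{reduction}
There are only finitely many integral double cosets. For these, $L^x\cap D$ is cocompact in $D$, and
\[
\bm(\Pi_{\ell,\tau},L)=\sum_{LxD\ \mathrm{integral}}\bm(\sigma_\tau,L^x\cap D).
\]
\end{Proposition}

\begin{proof}
Put $\sigma_j=\Ind_D^{D_j}\sigma_\tau$. Its restriction to $P_j$ is a multiple of the Kirillov representation $\pi^{(j)}=\Ind_P^{P_j}\pi_1$ of $\ell|_{\fp_j}$. Lemma~\ref{red} for $Y=N$ writes $\bm(\Pi_{\ell,\tau},L)$ as a finite sum of terms $\bm(\sigma_0,L^x\cap D_0)$.

Consider a term $\bm(\sigma_j,L^x\cap D_j)$ for which $L^x$ meets $D_j$ and $P_j$ cocompactly. If it is non-zero, then $\bm(\pi^{(j)},L^x\cap P_j)>0$ by Lemma~\ref{red} for $Y=P_j$. By Moore's theorem \cite{Mo}, the coadjoint orbit of $\pi^{(j)}$ then contains a point that is rational for the lattice $L^x\cap P_j$. The largest ideal on which this point vanishes is $\fq_j$. Hence $\fq_j$ is rational, that is, $L^x\cap Q_j$ is a lattice in $Q_j$. So we may drop the terms for which $\fq_j$ is not rational.

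For the other terms, $\fy_j$ and $\fp_{j+1}$ are rational too. We expand these terms by Lemma~\ref{red} for the character $\ee(\ell\circ\log)$ of $Y_j$. The new terms are indexed by double cosets $Lx'D_{j+1}\subset LxD_j$. They satisfy our assumption for $j+1$, because $P_{j+1}$ is normal in $D_j$. At the last step we also drop the terms for which the image of $L^x\cap P$ contains a central element outside $\ZZ$; they vanish since $\pi_1$ is non-trivial on this element. We are left with a finite sum over distinct integral double cosets.

It remains to see that every integral double coset appears in this sum. For such a coset, $\ee(\ell\circ\log)$ is trivial on $L^x\cap Y_j$, since $Y_j$ maps to the centre of $H$. So the condition in Lemma~\ref{red} holds for every $Y_j$. Moreover, $\bm(\pi_1,L^x\cap P)>0$ by Proposition~\ref{trace}. Lemma~\ref{red} for $D'=P_j$ and $Y=Y_j$ then gives $\bm(\pi^{(j)},L^x\cap P_j)>0$ by descending induction on $j$. So the condition also holds for $Y=N$.
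\end{proof}

\subsection{The contribution of a double coset}\label{S63}

Fix an integral double coset $LxD$ and put $\Gamma=L^x\cap D$. Let $L_0\subset H$ be the image of $\Gamma\cap P$. Section~\ref{S4} applies to $L_0$ with $c=1$. Let $\Delta$ be the image of $\Gamma$ in $R$. It is finitely generated, discrete and cocompact. We put
\[
\Delta'=\Delta\cap\Delta^\perp,\qquad\Delta_0=\Delta\cap R_0 .
\]
Let $S\subset E$ be the preimage of $\Delta$. For $\tilde s\in S$ choose $y\in P$ with $ys\in\Gamma$. The images of $y$ in $H$ and of $\tilde s$ in $\Mp(V)$ form an element $g(\tilde s)\in J$ that normalises $L_0$. It is unique modulo $L_0$. Hence $u(\tilde s):=U_1(g(\tilde s))^{-1}$ is a unitary representation of $S$ on $M_1$, in which $E_1$ acts by $\chi_1$.

\begin{Proposition}\label{coset}
Let $M^\tau\subset M_1$ be the subspace on which $S\cap E_0$ acts by $\chi_\tau$. Then
\[
\bm(\sigma_\tau,\Gamma)=\frac{[\Delta'^\perp:\Delta'R_0]^{1/2}}{[\Delta:\Delta']}\,\dim M^\tau ,
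\]
and both indices are finite.
\end{Proposition}

\begin{proof}
As in Proposition~\ref{H1}, the $\pi_1$-isotypic part of $L^2(\Gamma\backslash D)$ is spanned by the functions $ys\mapsto\theta(\tilde s)(\pi_1(y)\mu_1(\tilde s)\psi)$. Here $\theta\colon E\to M_1$ satisfies $\theta(\tilde t\tilde s)=u(\tilde t)\theta(\tilde s)$ for $\tilde t\in S$. So $\bm(\sigma_\tau,\Gamma)$ is the multiplicity of $\tau$ in $\Ind_S^Eu$.

Taking determinants of commutators in $u$ shows that $b^{\dim M_1}=1$ on $\Delta\times\Delta$. Hence $[\Delta:\Delta']$ is finite. The homomorphism $R\to\widehat{\Delta'}$ given by $b$ factors through the compact group $R/\Delta'$. Its image is therefore closed, and its annihilator is $\Delta_0$. Thus
\begin{equation}\label{dual}
R/\Delta'^\perp\cong\widehat{\Delta'/\Delta_0}.
\end{equation}
By Pontryagin duality, every character of $R/\Delta'^\perp$ is of the form $b(\gamma,\cdot)$ with $\gamma\in\Delta'$. It follows that $\Delta'^{\perp\perp}=\Delta'R_0$. So $b$ is non-degenerate on the compact group $\Delta'^\perp/\Delta'R_0$. This group embeds continuously into its discrete dual, so it is finite. Let $k^2$ be its order.

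Let $S'\subset S\subset S''$ be the preimages of $\Delta'\subset\Delta\subset\Delta'^\perp$. The group $S'$ is normal in $E$ and abelian modulo $\ker\chi_1$. We decompose $M_1$ into eigenspaces $M_\vartheta$ for the characters $\vartheta$ of $S'$. These are $S$-invariant. If $\vartheta$ differs from $\chi_\tau$ on $S\cap E_0$, then $\tau$ does not occur in $\Ind_S^EM_\vartheta$. By \eqref{dual}, the remaining characters form a single $E$-orbit with stabiliser $S''$, and $\tau|_{S'}$ is concentrated on this orbit.

For each such $\vartheta$, Mackey's theorem gives $\tau=\Ind_{S''}^E\tau_\vartheta$, where $\tau_\vartheta$ is irreducible and $S'$ acts in it by $\vartheta$. Since $S'E_0$ acts by scalars, the finite Stone--von Neumann theorem gives $\dim\tau_\vartheta=k$. By the same theorem, $S$ has only one irreducible representation lying over $\vartheta$, and its dimension is $[\Delta:\Delta']^{1/2}$. Mackey's theorem and Frobenius reciprocity for the compact quotient $S\backslash S''$ now show that $\tau$ occurs in $\Ind_S^EM_\vartheta$ with multiplicity
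\[
\dim\Hom_S(\tau_\vartheta,M_\vartheta)=\frac{k\dim M_\vartheta}{[\Delta:\Delta']}.
\]
The sum of these spaces $M_\vartheta$ is $M^\tau$.
\end{proof}

\section{Summary}\label{S7}

Suppose that a lattice $L$ in a simply-connected solvable Lie group $G$ and a representation $\Pi_{\ell,\tau}$ are given. Each integral double coset $LxD$ (Definition~\ref{integral}) determines, as in Section~\ref{S63}, a lattice $L_0$ in a Heisenberg group and abelian groups $\Delta_0\subset\Delta'\subset\Delta\subset R$. For $\gamma\in\Delta_0$ choose a preimage $\tilde s\in E$ and put
\[
\Theta(\gamma):=\chi_\tau(\tilde s)\,\varepsilon(\tilde s)\,\Sigma_1\big(g(\tilde s)\big).
\]
Here $\varepsilon$ is the eighth root of unity from Proposition~\ref{char}, and $\Sigma_1$ is the fixed point sum \eqref{Sigma}. Let $\Delta_1\subset\Delta_0$ be the subgroup of those $\gamma$ for which $g(\tilde s)$ is $1$-trivial. It has finite index by Lemma~\ref{trivial}. We call the double coset \emph{$\tau$-integral} if $\Theta$ is constant on $\Delta_1$.

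\begin{Theorem}\label{general}
Let $L$ be a lattice in a simply-connected solvable Lie group $G$ with nilradical $N$. The irreducible subrepresentations of $L^2(L\backslash G)$ that are trivial on $N$ are the characters of $G/LN$, and each occurs once. All others are of the form $\Pi_{\ell,\tau}$. For all $\ell\ne0$ and all $\tau$, the multiplicity is the finite sum
\[
\bm(\Pi_{\ell,\tau},L)=\sum_{LxD\ \tau\text{-integral}}\ \frac{[\Delta'^\perp:\Delta'R_0]^{1/2}}{[\Delta:\Delta']\,[\Delta_0:\Delta_1]}\ \sum_{\gamma\in\Delta_0/\Delta_1}\Theta(\gamma).
\]
\end{Theorem}

Now let $L=\langle L_0,\delta\rangle$ be a lattice in $\Osc(A)$, with $h$, $\Lambda$, $\lambda$ and $B$ as in Section~\ref{S5}. For $0\ne c\in h^{-1}\ZZ$, $d\in\RR$ and $k\in\ZZ$ we put
\[
\Theta_k(c,d):=\ee\Big(kd\lambda-\tfrac18\sgn(c)\,\eta(k\lambda A)\Big)\sum_F|c|^{\frac12\dim F}\,\nu_{B^k}(F)\,\ee(c\,\zeta_F),
\]
where $F$ runs through the components of the fixed point set of $\delta^k$ on $\Lambda\backslash V$.

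\begin{Theorem}\label{main}
Let $A\in\fsp(V)$ be non-nilpotent and let $L$ be a lattice in $\Osc(A)$. Then $L^2(L\backslash\Osc(A))=\cH_0\oplus\cH_1$, where the summands are as follows.
\begin{enumerate}\itemsep=0pt
\item[$1.$] $\cH_0\cong\bigoplus_{\xi\in\Lambda^*/\langle B\rangle}\bigoplus_\chi\cS_\xi^\chi$, where $\chi$ runs through the characters of $R_\xi$ satisfying \eqref{chi}.
\item[$2.$] $\cH_1\cong\bigoplus_{0\ne c\in h^{-1}\ZZ}\bigoplus_{d\in\RR}\bm(c,d)\cdot\cF_{c,d}$. For each $c$ there is an integer $p>0$ such that $\delta^p$ is $c$-trivial, and for any such $p$
\[
\bm(c,d)=\begin{cases}\dfrac1p\displaystyle\sum_{k=0}^{p-1}\Theta_k(c,d),&\text{if }\ \Theta_p(c,d)=|c|^n\vol(\Lambda\backslash V),\\[2ex]0,&\text{otherwise.}\end{cases}
\]
\item[$3.$] Let $A$ be elliptic. Then, for all $c$, one can take for $p$ the order of $\delta$ on $\Lambda\backslash V$, and the first case above is equivalent to \eqref{adm}. If \eqref{adm} holds, then
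\[
\bm(c,d)=\frac{|c|^n\vol(\Lambda\backslash V)}p+O\big(|c|^{n-1}\big)
\]
uniformly in $d$, and $\bm(c,d)>0$ whenever $|m|\ge7$. The bound $7$ is optimal for every $n$.
\end{enumerate}
\end{Theorem}

\begin{Remark}\quad
\begin{enumerate}\itemsep=0pt
\item For elliptic $A$, the index $\eta$ is given by \eqref{etaell}, and $\nu_{B^k}(F)$ is the symplectic volume of $F$ divided by the product of the non-zero numbers $|2\sin(k\lambda a_j/2)|$. For the split oscillator group we have $\eta=0$, and for $k>0$ each $F$ is a point of mass $1/(2\sinh(k\lambda/2))$.
\item Let us compare with \cite{FK}. The lattice $L^4_r(\pi/2)\subset\Osc_1$ is generated by $(1,0,0)$, $(\ii,0,0)$, $(0,1/r,0)$ and $\delta=(0,0,\pi/2)$. The two fixed points of $\delta$ have $\zeta_F=0,\frac14$, and the four fixed points of $\delta^2$ have $\zeta_F=0,0,0,\frac12$. For $c=rm>0$ and $d=(j+\frac12)/(2\pi)$ we obtain
\[
\bm(c,d)=\frac14\Big(c+\operatorname{Re}\big(\ii^j(1-\ii)(1+\ii^c)\big)+(-1)^j\,\frac{3+(-1)^c}2\Big),
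\]
in agreement with \cite[Theorem~9.1]{FK}.
\item The sums in both theorems are finite, but they contain arithmetic information that we do not evaluate further. For instance, collecting equivalent summands of $\cH_0$ amounts to counting points of $\Lambda^*$ on the curves $\xi e^{\RR A}$. Already for $\Osc_1$ this includes counting representations of an integer as a sum of two squares, see \cite{FK}.
\end{enumerate}
\end{Remark}

\begin{proof}[Proof of Theorems~\ref{general} and~\ref{main}]
The $N$-invariant functions on $L\backslash G$ are the functions on the torus $G/LN$. By Lemma~\ref{red} and Section~\ref{S61}, every other irreducible subrepresentation is some $\Pi_{\ell,\tau}$. In view of Propositions~\ref{reduction} and~\ref{coset}, it remains to compute $\dim M^\tau$ for an integral double coset. The operator $\chi_\tau(\tilde s)U_1(g(\tilde s))$ depends only on the image $\gamma\in\Delta_0$ of $\tilde s$. This defines a representation of $\Delta_0$ whose space of invariants is $M^\tau$. By Proposition~\ref{trace} its character is $\Theta$, which is therefore well defined. By Lemma~\ref{trivial}, $\gamma\in\Delta_1$ acts by the scalar $\Theta(\gamma)/\Theta(1)$. So $M^\tau=0$ unless the coset is $\tau$-integral, and in that case $\dim M^\tau$ is the average of $\Theta$ over $\Delta_0/\Delta_1$. This proves Theorem~\ref{general}.

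The first assertion of Theorem~\ref{main} is Proposition~\ref{H0}. By Propositions~\ref{char} and~\ref{trace}, $\Theta_k(c,d)$ is the trace of $(\ee(d\lambda)U_c)^k$. By Lemma~\ref{trivial}, $p$ exists and $(\ee(d\lambda)U_c)^p$ is the scalar $\Theta_p(c,d)/\dim M_c$. The second assertion now follows from Proposition~\ref{H1}.

If $A$ is elliptic and $p$ is the order of $\delta$ on the torus, this scalar is $\cF_{c,d}(0,h\bs,p\lambda)$. It equals one exactly if \eqref{adm} holds. For $0<k<p$, the fixed point set of $\delta^k$ is empty or has dimension at most $2n-2$, which gives the asymptotic formula. The remaining statements are Proposition~\ref{seven} and Example~\ref{six}.
\end{proof}

\end{document}
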